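\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\esp{\mathbb{E}}
\def\leb{\mathcal{L}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\dd{\mathrm{d}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title{Classification of the singularity sets of Lévy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G17; Secondary 60G51, 60D05, 28A80, 26A16}

\begin{document}

\begin{abstract}
We classify the Hölder singularity sets of Lévy processes up to changes of time. Under an explicit condition on two independent processes, one $C^1$ diffeomorphism maps all the singularity sets of the first onto those of the second. When the condition fails, no bi-Lipschitz map does so, even locally, and no $C^{1+\gamma}$ diffeomorphism ever does. In particular, the singularity sets of all stable processes are diffeomorphic images of one deterministic family of sets. We also treat moduli of continuity, random covering sets and lacunary wavelet series.
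\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\geq0}$ be a Lévy process with values in a Euclidean space and with an infinite Lévy measure. Its \emph{Hölder exponent} $h_X(t)$ is the supremum of those $h\geq0$ for which $\|X_{t'}-P(t')\|=O(|t'-t|^h)$ as $t'\to t$, for some polynomial $P$. Its \emph{singularity sets} are
\[
E_h=\{t\geq0\mid h_X(t)=h\}.
\]
S.~Jaffard~\cite{J99} found their Hausdorff dimension. A.~Durand~\cite{D} computed their Hausdorff measures for general gauge functions, and connected them with the sets with large intersection of K.~Falconer~\cite{F}. A technical assumption made in both works was removed by P.~Balança~\cite{B}. The function $h_X$ is the standard example of a random pointwise exponent, see~\cite{EJV}, and yet the answers given by these theorems are deterministic. They describe the size of the sets $E_h$, but do not say whether two sample paths have singularity sets of the same shape.

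In this paper we settle that question for all Lévy processes with infinite Lévy measure. Given two independent processes $X$ and $Y$, we find a necessary and sufficient condition for the existence of a $C^1$ diffeomorphism $f$ such that
\[
h_Y(f(t))=h_X(t)\qquad\text{for every }t\geq0.
\]
The condition is the same for bi-Lipschitz maps, and $f$ is never of class $C^{1+\gamma}$. Lévy processes thus fall into two groups. In the first, which contains the stable processes, all the randomness of $h_X$ lies in a $C^1$ change of time, and the Hausdorff measures computed in~\cite{D} determine the singularity sets up to a diffeomorphism. In the second, which contains the gamma process, two independent sample paths are nowhere equivalent.

The Lipschitz classification of fractals has mostly been studied for deterministic self-similar sets~\cite{CP,FM}, and the question of what multifractal data determine has been raised for dynamical systems~\cite{BPS}. Among random objects, the closest results concern discrete sets. R.~Basu and A.~Sly~\cite{BS} proved that two independent Poisson processes on the line are roughly isometric, after work of R.~Peled~\cite{P}. In contrast, I.~Benjamini, M.~Braverman, E.~Tzalik and G.~Zakharov~\cite{BBTZ} showed that the least distortion of a bijection between two independent samples of $n$ uniform points of $[0,1]$ is typically $n^{2/3+o(1)}$, because of exceptionally close pairs. Our main tool is that this obstruction disappears for infinite sequences if indices may change by logarithmic factors. The two sequences are then matched exactly, at all scales at once, by a $C^1$ diffeomorphism.

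The same diffeomorphism relates the oscillations of two stable processes on every small interval, and hence their moduli of continuity. It also accounts for the parallel drawn in~\cite{D} between Lévy processes and lacunary wavelet series, see Section~\ref{seclac}.

\section{Statement of the results}

All the Lévy processes below have an infinite Lévy measure. We refer to~\cite{S} for their basic properties. If $\pi$ is the Lévy measure of $X$, put $\overline\pi(r)=\pi(\{\|x\|>r\})$ and
\[
\ell_X(u)=-\log\inf\{r>0\mid\overline\pi(r)\leq u\},\qquad u>0.
\]
The function $\ell_X$ is nondecreasing and $\ell_X(u)\geq\frac12\log u$ for large $u$. The Blumenthal--Getoor index is $\beta_X=\limsup_{u\to\infty}(\log u)/\ell_X(u)$. We set $\beta'_X=2$ if $X$ has a Gaussian part and $\beta'_X=\beta_X$ otherwise.

Throughout, $\lambda(r)=\log(1/r)$, the Lebesgue measure is denoted by $\leb$, and $|x-y|$ is the Euclidean distance, on $\R^d$ or on the torus $\T^d=\R^d/\Z^d$. A \emph{uniform sequence} is a sequence of independent uniform points of $\T^d$.

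\subsection{Classification of the singularity sets}

Consider the condition
\begin{equation}\label{cond}
\beta'_X=\beta'_Y\qquad\text{and}\qquad \ell_Y(u)\sim\ell_X(u)\sim\ell_X(u\log u)\quad\text{as }u\to\infty.
\end{equation}

\begin{thm}\label{main}
Let $X$ and $Y$ be independent Lévy processes.
\begin{enumerate}
\item If \eqref{cond} holds, then with probability one there is a $C^1$ diffeomorphism $f$ of $[0,\infty)$ such that $h_Y\circ f=h_X$ everywhere.
\item If \eqref{cond} fails, then with probability one no bi-Lipschitz bijection $f$ between two nonempty open intervals satisfies $h_Y\circ f=h_X$.
\item In either case, with probability one no such bijection is of class $C^{1+\gamma}$ with $\gamma>0$.
\end{enumerate}
\end{thm}

Call $X$ \emph{regular} if $\ell_X(u\log u)\sim\ell_X(u)$. This is condition \eqref{cond} for two copies of $X$.

\begin{thm}\label{model}
There is a deterministic sequence $(z_n)$ in $\T$ with the following property. Given a Lévy process $X$, let $H_X$ be the $1$-periodic function which vanishes at the points $z_n$ and is given elsewhere by
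\[
\frac1{H_X(t)}=\max\Bigl(\beta'_X,\ \limsup_{n\to\infty}\frac{\lambda(|t-z_n|)}{\ell_X(n)}\Bigr).
\]
If $X$ is regular, then almost surely $h_X=H_X\circ f$ for some $C^1$ diffeomorphism $f$ of $[0,\infty)$. If $X$ is not regular and $H$ is any deterministic function, then almost surely no locally bi-Lipschitz homeomorphism $f$ of $[0,\infty)$ satisfies $h_X=H\circ f$.
\end{thm}

\begin{rems}
A process is regular if $\log\overline\pi(r)\sim\beta\lambda(r)$ with $\beta>0$, or if $\liminf_{r\to0}\overline\pi(r/2)/\overline\pi(r)>1$. For an $\alpha$-stable process with $\alpha<2$, the function $\alpha H_X$ depends neither on $\alpha$ nor on any other parameter of the process.

The gamma process is not regular, because $\ell_X$ grows linearly. Neither is a process with Lévy measure $\sum_k r_k^{-\alpha}\delta_{r_k}$, where $r_k=2^{-2^k}$ and $0<\alpha<2$, although without a Gaussian part it has the spectrum of singularities of an $\alpha$-stable process.
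\end{rems}

For a gauge function $g$ such that $g(r)/r$ is positive and nonincreasing, let
\[
h_g(X)=\inf\Bigl\{h>0\Bigm|\int_{\|x\|\leq\eps}g(\|x\|^{1/h})\,\pi(\dd x)=\infty\text{ for small }\eps>0\Bigr\}.
\]
Under the assumptions of~\cite{D}, and for $h<1/\beta'_X$, it is shown there that the Hausdorff $g$-measure of $\{h_X\leq h\}$ is zero if $h<h_g(X)$ and infinite otherwise. For regular processes these thresholds, together with $\beta'$, form a complete invariant.

\begin{thm}\label{size}
Two regular processes $X$ and $Y$ with $\beta'_X=\beta'_Y$ satisfy \eqref{cond} if and only if $h_g(X)=h_g(Y)$ for every such $g$.
\end{thm}

\subsection{Moduli of continuity}

For a compact interval $I$ of length $|I|$, let $\osc_IX$ be the diameter of $X(I)$.

\begin{thm}\label{oscthm}
There is an absolute constant $\kappa'$ with the following property. Let $X$ and $Y$ be independent strictly stable processes with indices $\alpha,\alpha'\in(0,2)$. With probability one, there is a $C^1$ diffeomorphism $f$ of $[0,\infty)$ such that, for every $T$ and every sufficiently short interval $I\subseteq[0,T]$,
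\[
\lambda(|I|)^{-\kappa'}\leq\frac{(\osc_{f(I)}Y)^{\alpha'}}{(\osc_IX)^\alpha}\leq\lambda(|I|)^{\kappa'}.
\]
\end{thm}

Consequently, for all times $t$ and all increasing doubling functions $w$ simultaneously, the estimate $\|X_{t'}-X_t\|=O(w(|t'-t|))$ implies the same estimate for $Y$ at $f(t)$, with $(w^\alpha\lambda^{\kappa'})^{1/\alpha'}$ in place of $w$.

\subsection{Matching random sequences}

The existence statements above all come from the next result, which holds in every dimension.

\begin{thm}\label{match}
For every $d\geq1$ there is a constant $\kappa$ with the following property. Let $(x_n)$ and $(y_n)$ be independent uniform sequences in $\T^d$. With probability one, there are a $C^1$ diffeomorphism $f$ of $\T^d$ and a permutation $\sigma$ of $\N$ such that $f(x_n)=y_{\sigma(n)}$ for all $n$, and
\[
n(\log n)^{-\kappa}\leq\sigma(n)\leq n(\log n)^\kappa
\]
for all large $n$. Moreover, $f(0)=0$ and $Df(0)=\Id$.
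\end{thm}

Some power of the logarithm is necessary, as we shall see in Section~\ref{secsing}. We do not know the best value of $\kappa$. Theorem~\ref{main} will be deduced from a classification of random covering sets in $\T^d$, namely Theorem~\ref{general}.

\section{Matching random sequences}\label{secmatch}

This section contains the proof of Theorem~\ref{match}, a quantitative form of Cantor's back-and-forth argument. Points cannot be matched in the order of their indices. A rare configuration, such as a very close pair, has few counterparts, and must be matched while the map can still be moved far enough to reach one. We therefore give each finite configuration a \emph{radius}, which is roughly the distance to its nearest counterpart, and match configurations in decreasing order of radius. The idea of extending a partial isomorphism by whole rigid configurations comes from the theory of sparse random graphs~\cite{SS,BaS}. Our separation property \eqref{sep} is reminiscent of cumulative merging~\cite{MS}.

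Here $\omega$ is the volume of the unit ball and $c$ denotes constants depending only on $d$. The parameter $\eps>0$ is always smaller than a threshold depending only on $d$, and $r_0=1/\lambda(\eps)$. Expectations of sums over Poisson points are computed with the multivariate Mecke formula~\cite[Chapter~4]{LP}.

\subsection{Preliminary results}

For a finite nonempty $S\subset\T^d$, let $T(S)$ be the least possible product of the edge lengths of a spanning tree of $S$. Call a tree \emph{minimal} if it attains this value. Subtrees of a minimal tree are minimal for their own vertex sets. By exchanging edges, we see that
\begin{equation}\label{path}
\text{each edge on the path from $p$ to $q$ in a minimal tree has length at most $|p-q|$.}
\end{equation}
Two edges at a vertex thus make an angle of at least $60$ degrees. Hence all degrees are bounded by an integer $m_0=m_0(d)\geq2$.

Let $a=(d+1)m_0+4$ and $\nu(\dd w)=w^{-d-1}\lambda(w)^{-a}\dd w$ on $(0,\eps]$. Give $x_n$ the \emph{weight} $w_n$ defined by $\nu([w_n,\eps])=\Gamma_n$, where the $\Gamma_n$ are the arrival times of an independent standard Poisson process. Almost surely,
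\begin{equation}\label{index}
n\sim d^{-1}w_n^{-d}\lambda(w_n)^{-a}.
\end{equation}
The weighted points form a Poisson process $P$ with intensity $\leb\otimes\nu$. An independent copy $P'$ is built from $(y_n)$. We identify a weighted point $p$ with its position, write $w_p$ for its weight, and put $L_p=\lambda(w_p)$.

The \emph{radius} of a finite nonempty weighted set $S$, and an enlarged version of it, are
\[
r(S)=\frac1{T(S)}\prod_{p\in S}w_p\qquad\text{and}\qquad r^*(S)=r(S)\prod_{p\in S}L_p^{m_0}.
\]
Joining two minimal trees by a shortest edge gives, for disjoint sets,
\begin{equation}\label{merge}
r(S\cup S')\geq r(S)r(S')/\dist(S,S').
\end{equation}
Call $S$ \emph{admissible} if $|p-q|\geq w_pw_q$ for all distinct $p,q\in S$.

\begin{lem}\label{moment}
Let $\Sigma$ be the sum of $r^*(S)^d\prod_{p\in S}L_p^2$ over the admissible subsets $S$ of $P$. Then $\esp[\Sigma]\to0$ as $\eps\to0$.
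\end{lem}

\begin{proof}
Consider the sets with $k$ elements. Bound $T(S)^{-d}$ by the sum of $\prod_e|e|^{-d}$ over all spanning trees with degrees at most $m_0$. There are at most $k^k\leq e^kk!$ such trees. For each of them, integrate over the positions, starting from the leaves. An edge $pq$ contributes
\[
\int_{\{z\in\T^d:\,|z|\geq w_pw_q\}}|z|^{-d}\dd z\leq c(L_p+L_q)\leq L_pL_q.
\]
The sets with $k$ elements therefore contribute at most
\[
e^k\Bigl(\int w^d\lambda(w)^{(d+1)m_0+2}\,\nu(\dd w)\Bigr)^k=\Bigl(\frac{e}{\lambda(\eps)}\Bigr)^k.\qedhere
\]
\end{proof}

We say that $P$ is \emph{tame} if $\Sigma\leq1$ and if its finite nonempty subsets $S$ are admissible, have distinct radii, and satisfy $\dist(0,S)\geq r(S)$. This has probability tending to one as $\eps\to0$. Indeed, the mean number of nonadmissible pairs is at most $\omega(\int w^d\dd\nu)^2$, the measure $\nu$ has no atoms, and by translation invariance some admissible set violates the last requirement with probability at most $\omega\esp[\Sigma]$.

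If $P$ is tame, only finitely many of its subsets have a radius above a given positive number. Moreover $r^*(S)\leq1$ for each of them, so that $r(S)\leq r_0$ and $\#S\leq\lambda(r(S))$.

\begin{df}
A \emph{cluster} is a finite nonempty weighted set $C$ such that $\#C\leq\lambda(r(C))$ and $r(S)\leq r(C)\leq r_0$ for every nonempty $S\subseteq C$.
\end{df}

Taking for $S$ pairs and singletons shows that a cluster is admissible and that $\#C\leq\lambda(r(C))\leq L_p$ for all $p\in C$. If an edge $e$ of its minimal tree splits it into $S_1$ and $S_2$, then
\begin{equation}\label{edge}
|e|=r(S_1)r(S_2)/r(C)\leq r(C).
\end{equation}

Let $0<s\leq r_0$. A finite set $F\subset\T^d$ is \emph{$s$-isolated} from a weighted set $Q$ if no admissible $S\subseteq Q$ contained in the closed $s\lambda(s)$-neighborhood of $F$ satisfies $\dist(S,F)\leq\min(r^*(S),s)$. This property is local, but it controls all the clusters of $Q$.

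\begin{lem}\label{isol}
If $F$ is $s$-isolated from $Q$, then $\dist(D,F)\geq\min(r(D),s)$ for every cluster $D\subseteq Q$. A deterministic set $F$ with $\#F\leq\lambda(s)$ is $s$-isolated from $P'$ with probability at least $1/2$.
\end{lem}

\begin{proof}
Let $u=\min(r(D),s)$ and suppose that $\dist(q,F)<u$ for some $q\in D$. Delete the edges longer than $s$ from a minimal tree of $D$, and let $S$ be the component of $q$. It has at most $\lambda(u)$ points and, by \eqref{edge}, edges of length at most $u$. So it lies within $u\lambda(u)\leq s\lambda(s)$ of $F$. We reach a contradiction once we show that $r^*(S)\geq u$.

This is clear if $S=D$. Otherwise let $e_1,\dots,e_m$ be the edges leaving $S$, with $e_1$ the shortest. Then $m\leq m_0\#S$ and $|e_1|>s$. For $i\geq2$, the outer ends of $e_i$ and $e_1$ are at distance at most $(\#S+1)|e_i|\leq\#D\,|e_i|$. Joining them produces a spanning tree of $D\setminus S$, whence
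\[
r(D)\geq r(D\setminus S)\geq\frac{r(D)}{r(S)}\,|e_1|\,(\#D)^{-m}.
\]
As $\#D\leq L_p$ for all $p\in S$, we get $r^*(S)\geq s$.

For the second assertion, let $W=\prod_{p\in S}w_p$ and note that $W\leq r^*(S)$. By treating the cases $W\leq s$ and $W>s$ separately, we find
\[
\lambda(s)\min(r^*(S),s)^d\leq\lambda(W)\,r^*(S)^d.
\]
Also $\#S\,\lambda(W)\leq\prod_{p\in S}L_p^2$. By translation invariance, $F$ fails to be isolated with probability at most $\omega\,\#F\;\esp\bigl[\sum_S\#S\min(r^*(S),s)^d\bigr]\leq\omega\esp[\Sigma]\leq1/2$.
\end{proof}

The next lemma provides the counterparts of a cluster. Put $b=a+26$.

\begin{lem}\label{copy}
Let $C$ be a deterministic cluster, $r=r(C)$, $L=\lambda(r)$ and $s=rL^{-21}$. With probability at least $1-r^d$, for every $4$-Lipschitz map $\ph:C\to\T^d$ there is an injection $\psi:C\to P'$ such that
\begin{enumerate}
\item $w_pL_p^{-b}\leq w_{\psi(p)}\leq w_p$ for all $p\in C$;
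\item $\psi=\ph+\zeta$, where $\zeta:C\to\R^d$ is $L^{-2}$-Lipschitz and $|\zeta|\leq rL^{-15}$;
\item $\psi(C)$ is $s$-isolated from $P'\setminus\psi(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k=\#C\leq L$ and $\eta=L^{-21}$. Fix a minimal tree of $C$ and a root $o$. For a map $\ph:C\to\T^d$ and an edge $e=pq$, write $\ph(e)=\ph(q)-\ph(p)$. Call two maps $\ph,\psi$ \emph{close} if
\[
|\psi(o)-\ph(o)|\leq\eta r\qquad\text{and}\qquad|\psi(e)-\ph(e)|\leq\eta|e|\quad\text{for every edge }e.
\]
By \eqref{path} and \eqref{edge}, their difference then lifts to a $k\eta$-Lipschitz map into $\R^d$, bounded by $k\eta r\leq Ls$.

Put $N_p=L^{22d+2}w_p^{-d}$. The interval $[w_pL_p^{-b},w_p]$ has $\nu$-measure at least $c^{-1}w_p^{-d}L_p^{bd-a}\geq kN_p$. Proceeding in increasing order of $N_p$, choose disjoint subsets $I_p$ of these intervals with $\nu(I_p)=N_p$.

Fix a map $\ph$. A \emph{copy} of $\ph$ is a map $\psi:C\to P'$ which is close to $\ph$ and satisfies $w_{\psi(p)}\in I_p$ for all $p$. The number $Z$ of copies has mean
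\[
\mu=\omega(\eta r)^d\prod_e\omega(\eta|e|)^d\prod_pN_p.
\]
To bound $\esp[Z^2]$, let $S\subseteq C$ be nonempty. We can delete $\#S-1$ edges so that each component contains exactly one point of $S$, and so that $T(S)$ is at most the product of $k|e|$ over the deleted edges. Indeed, delete the longest edge $e$ of the subtree spanned by $S$. This splits $S$ into two parts at distance at most $k|e|$, and we continue in each component.

Two copies can share a point only at the same argument. Using only the constraints carried by the remaining edges, we see that the mean number of ordered pairs of copies which agree exactly on $S$ is at most
\[
\mu\prod_{p\notin S}N_p\prod_{e\text{ remaining}}\omega(\eta|e|)^d
\leq\mu^2\Bigl(\frac{k^d}{\omega\eta^dL^{22d+2}}\Bigr)^{\#S}\Bigl(\frac{r(S)}r\Bigr)^d
\leq\mu^2(\omega L^2)^{-\#S}.
\]
Hence $\esp[Z^2]\leq\mu^2(1+\omega^{-1}L^{-2})^k\leq2\mu^2$. By the Mecke formula and Lemma~\ref{isol}, the mean number of copies satisfying (3) is at least $\mu/2$. By the Cauchy--Schwarz inequality, such a copy exists with probability at least $1/8$. This event depends only on the points of $P'$ within $3Ls$ of $\ph(C)$.

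Now choose $\lceil L^2\rceil$ vectors $v_i$ of norm at most $rL^{-15}/2$ such that the sets $\ph(C)+v_i$ are more than $6Ls$ apart. This can be done one vector at a time, since each choice excludes at most $L^2$ balls of radius $6rL^{-20}$. By independence, with probability at least $1-(7/8)^{L^2}$ one of the maps $\ph+v_i$ has a copy satisfying (3).

Finally, discretize $\ph(o)$ and the vectors $\ph(e)$. This gives a family of at most $r^{-d}(c/\eta)^{dk}\leq e^{cL\log L}$ maps such that every $4$-Lipschitz map is close to one of them. A union bound over this family leaves a probability of failure of at most $e^{cL\log L}(7/8)^{L^2}\leq r^d$. The resulting $\zeta$ is $2k\eta$-Lipschitz and is bounded by $2Ls+rL^{-15}/2$, which gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{match}}

Assume that $P$ and $P'$ are tame, that the conclusion of Lemma~\ref{copy} holds for every cluster of $P$, and that the same is true with $P$ and $P'$ exchanged. By independence and Lemma~\ref{moment}, this event has probability tending to one as $\eps\to0$. The conclusion of the theorem does not involve $\eps$, so it is enough to prove it on this event.

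\subsubsection*{Blocks}
Let $U$ be a cofinite subset of $P$ or $P'$. Its \emph{first block} is its finite subset of largest radius. Its second block is the first block of what remains, and so on. Blocks are clusters. If $B$ is a block and $S\subseteq U$ misses $B$ and all earlier blocks, then $r(B\cup S)\leq r(B)$, so \eqref{merge} gives
\begin{equation}\label{sep}
\dist(B,S)\geq r(S).
\end{equation}
Removing the first block from $U$ leaves the other blocks unchanged. Removing a finite set which misses all blocks of radius greater than $t$ leaves the list of those blocks unchanged.

\subsubsection*{The induction}
At each stage we have finite sets $A\subset P\cup\{0\}$ and $A'\subset P'\cup\{0\}$, and smooth diffeomorphisms $\Phi,\Phi'$ of $\T^d$, such that $f=\Phi'\circ\Phi^{-1}$ maps $A$ onto $A'$. Put $U=P\setminus A$ and $U'=P'\setminus A'$. Initially $A=A'=\{0\}$ and $\Phi=\Phi'=\Id$.

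A step takes whichever of the first blocks of $U$ and $U'$ has the larger radius, and matches it with a set on the other side. The points of the block become \emph{leaders} and their partners become \emph{followers}. The point $0$ counts as a leader on both sides. The radii of the successive steps are nonincreasing. By \eqref{sep} and tameness, on each side,
\begin{equation}\label{lead}
\text{a set $S$ of unmatched points is at distance at least $r(S)$ from all leaders.}
\end{equation}
With $\rho(r)=r\lambda(r)^{-13}$, we maintain two further properties:
\begin{itemize}
\item[(A)] every block $D$ of $U$ satisfies $\dist(D,A)\geq\rho(r(D))$, and likewise for $U'$;
\item[(B)] $f$ and $f^{-1}$ are $2$-Lipschitz.
\end{itemize}

\subsubsection*{One step}
Suppose that the chosen block $C$ lies in $U$. The other case is symmetric, with $f^{-1}$ and $\Phi$ in place of $f$ and $\Phi'$. Put
\[
r=r(C),\qquad L=\lambda(r),\qquad t=rL^{-8},\qquad\rho=rL^{-13},\qquad F=f(C).
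\]
By (A) and (B), $\dist(F,A')\geq\rho/2$. By \eqref{lead} and (B), $F$ is at distance at least $r/2$ from $0$ and from the followers in $A'$.

Let $G$ be the union of the blocks of $U'$ with radius greater than $t$. We first push $F$ away from $G$. By \eqref{sep}, a ball of radius $t/2$ meets at most one of these blocks, so it contains at most $\lambda(t)\leq2L$ points of $G$. Since $\#F\leq L$ and $2L^2(2\rho)^d<(tL^{-2})^d$, comparing volumes gives a vector $v$ with
\[
|v|\leq tL^{-2}\qquad\text{and}\qquad\dist(F+v,G)\geq2\rho.
\]
Let $\chi(y)=\min(1,2\dist(y,A')/t)$ and $\ph(p)=f(p)+\chi(f(p))v$ for $p\in C$. If $y\in F$ and $\chi(y)<1$, then $y$ is within $t/2$ of a point of $A'$. That point must be a leader, so $\dist(y,G)\geq t/2$ by \eqref{lead}. Thus $\dist(\ph(C),G)\geq2\rho$ in all cases.

The map $\ph$ is $4$-Lipschitz. Let $\psi=\ph+\zeta$ be given by Lemma~\ref{copy}, and put $C'=\psi(C)$. Then
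\begin{equation}\label{awayG}
\dist(C',G)\geq\rho.
\end{equation}

Define $\xi(f(p))=\chi(f(p))v+\zeta(p)$. On $F$ this map is $4L^{-2}$-Lipschitz, and
\[
|\xi(y)|\leq\min\bigl(4L^{-2}\dist(y,A'),\,2rL^{-10}\bigr).
\]
It remains $4L^{-2}$-Lipschitz if we set $\xi=0$ on $A'$ and at distance at least $r/8$ from $F$. Extend each coordinate to $\T^d$ with the same Lipschitz constant, mollify at a very small scale, and restore the values on the finite set $F\cup A'$ by adding small multiples of bump functions. We obtain a smooth map $\xi:\T^d\to\R^d$ with the prescribed values on $F\cup A'$, supported within $r/4$ of $F$, and such that
\begin{equation}\label{small}
\|D\xi\|\leq cL^{-2},\qquad|\xi|\leq cL^{-2}r.
\end{equation}
Replace $\Phi'$ by the diffeomorphism $(\Id+\xi)\circ\Phi'$. The new $f$ agrees with the old one on $A$ and with $\psi$ on $C$. It is injective, so $C'\subseteq U'$. Add $C$ to $A$ and $C'$ to $A'$.

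\subsubsection*{Property (A)}
In view of \eqref{lead}, only followers need to be considered. Let $C'$ be as above, and let $D$ be a block of $U'$ at any later stage. If $r(D)\leq t$, then Lemma~\ref{isol} yields
\[
\dist(D,C')\geq\min(r(D),rL^{-21})\geq\rho(r(D)),
\]
because $\rho(t)\leq rL^{-21}$. Suppose now that $r(D)>t$. The parameter $t$ does not increase from one step to the next. By \eqref{awayG}, the step above and each later one removes from $U'$ either its first block or a set missing all its blocks of radius greater than $t$. No new block of radius greater than $t$ is created in this way. Hence $D\subseteq G$, and \eqref{awayG} gives $\dist(D,C')\geq\rho(r)\geq\rho(r(D))$.

\subsubsection*{Property (B) and convergence}
Fix $z\in\T^d$. Say that the step above \emph{affects} $z$ if $\Phi'(z)$ belongs to the support of $\xi$. In that case $\Phi(z)$ is within $r/2$ of $C$. For steps led from the other side, exchange $\Phi$ and $\Phi'$.

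Consider the finitely many steps with $j\leq L<j+1$. By \eqref{lead}, their leading blocks on a given side are at least $e^{-j-1}$ apart. So at most $N=N(d)$ of them meet any ball of radius $2e^{-j}$. Suppose that $2N+1$ of these steps affect $z$. By \eqref{small}, the points $\Phi(z)$ and $\Phi'(z)$ travel at most $(2N+1)cj^{-2}e^{-j}\leq e^{-j}$ during the first $2N+1$ of them. Each of the corresponding blocks then meets a fixed ball of radius $2e^{-j}$ on its side, which is impossible. Thus at most $2N$ of these steps affect $z$.

By the chain rule, $D\Phi(z)$ and $D\Phi'(z)$ are products of matrices $\Id+E$, in which the steps with $j\leq L<j+1$ contribute at most $cj^{-2}$ to $\sum\|E\|$. Since $j\geq\lambda(r_0)-1$ is large, $D\Phi$ and $D\Phi'$ stay within $1/10$ of $\Id$. This proves (B) by induction on the steps. It also shows that $D\Phi$ and $D\Phi'$ converge uniformly. Every $\xi$ vanishes near $0$, so $\Phi$, $\Phi'$ and $f$ converge to $C^1$ diffeomorphisms which fix $0$ and have derivative $\Id$ there.

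By tameness, the radii of the steps tend to zero. They are at least $w_p$ as long as $p$ is unmatched. Hence every point is eventually matched, and the limit $f$ maps $P$ onto $P'$. Lemma~\ref{copy}(1) and \eqref{index} give the bounds on $\sigma$, with $\kappa=bd+1$.\qed

\section{Singularity sets}\label{secsing}

We now prove a general result and derive Theorems~\ref{main} to~\ref{size}. Let $(x_n)$ and $(y_n)$ be independent uniform sequences in $\T^d$. Let $\ell$ and $\ell'$ be nondecreasing deterministic functions, both at least a positive multiple of $\log u$ for large $u$. Let $(u_n)$ and $(u'_n)$ be random sequences with $u_n\sim u'_n\sim n$ almost surely. Put $a_n=e^{-\ell(u_n)}$, $b_n=e^{-\ell'(u'_n)}$ and
\[
\delta(x)=\limsup_{n\to\infty}\frac{\log|x-x_n|}{\log a_n},\qquad\delta'(y)=\limsup_{n\to\infty}\frac{\log|y-y_n|}{\log b_n}.
\]
Thus $\delta(x)$ is the critical value of $\tau$ for membership in the random covering set $\limsup_nB(x_n,a_n^\tau)$. A \emph{local conjugacy} is a bi-Lipschitz bijection $f:O\to O'$ between nonempty open sets such that, for some $\tau_0<\infty$,
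\[
\max(\delta'\circ f,\tau_0)=\max(\delta,\tau_0)\quad\text{on $O$, outside a countable set.}
\]

\begin{thm}\label{general}
The following assertions hold with probability one.
\begin{enumerate}
\item If $\ell'(u)\sim\ell(u)\sim\ell(u\log u)$, the diffeomorphism of Theorem~\ref{match} satisfies $\delta'\circ f=\delta$.
\item Otherwise, there is no local conjugacy.
\item In either case, no local conjugacy is of class $C^{1+\gamma}$ with $\gamma>0$.
\end{enumerate}
\end{thm}

\subsection{Preliminary results}

After multiplying $\ell$ and $\ell'$ by the same constant, we may assume that $a_n,b_n\leq1/n$ for large $n$. Call the index $n$ \emph{$M$-visible} if $|x_n-x_k|>k^{-4}$ for all $k\geq M$ with $k\neq n$, and let
\[
V_M=\{x\in\T^d\mid|x-x_k|>k^{-4}\text{ for all }k\geq M\}.
\]
Note that $\leb(V_M)\to1$.

A local conjugacy need not map the points $x_n$ to the points $y_m$, since $\delta$ is unchanged by the deletion of suitable infinite sets of points. The next lemma shows that it nearly does so for visible points in some ball. Its proof is deterministic.

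\begin{lem}\label{partner}
Let $f:O\to O'$ be a local conjugacy and $\theta\in(0,1]$. There are an integer $M$ and an open ball $J\subseteq O$ with rational center and radius, such that $\leb(J\cap V_M)>0$ and the following holds. Every large $M$-visible index $n$ with $x_n\in J$ has a \emph{partner}, that is, an index $m$ such that
\[
y_m\in O',\qquad b_m\geq a_n^{1+\theta},\qquad|f^{-1}(y_m)-x_n|\leq n^{-4}.
\]
\end{lem}

\begin{proof}
We only consider indices $m$ with $y_m\in O'$, and write $\tilde y_m=f^{-1}(y_m)$. Define the open balls $B_k^\tau=B(x_k,a_k^\tau)$ and $\tilde B_m^\tau=B(\tilde y_m,b_m^\tau)$. Fix $\tau\geq\max(\tau_0,20)$ with $(1+\theta)(\tau-2)>\tau+1$.

We use the following observation twice. Let $K$ be a relatively closed subset of an open set, with $\leb(K)>0$. Suppose that all but countably many points of $K$ belong to only finitely many of the open sets $W_n$. Then some open subset $O_1$ satisfies $\leb(K\cap O_1)>0$ and $\leb(K\cap O_1\cap W_n)=0$ for all large $n$. This is Baire's theorem in the support of $\leb|_K$, which is locally compact and has no isolated points.

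For large $M_1$, the set $K_1=O\setminus\bigcup_{k\geq M_1}B_k^{\tau+2}$ has positive measure, and $\delta\leq\tau+2$ on it. The observation applies to $K_1$ and the balls $\tilde B_m^{\tau+3}$, and gives $O_1\subseteq O$. For large $M_2$, the set $K_2=(K_1\cap O_1)\setminus\bigcup_{m\geq M_2}\tilde B_m^\tau$ has positive measure, and $\delta'\circ f\leq\tau$ on it. The observation applies to $K_2$ and the balls $B_n^{\tau+1}$, and gives $O_2\subseteq O_1$. For large $m$ and $n$ we have, up to null sets,
\begin{equation}\label{covers}
\tilde B_m^{\tau+3}\cap O_2\subseteq\bigcup_{k\geq M_1}B_k^{\tau+2},\qquad
B_n^{\tau+1}\cap O_2\subseteq\bigcup_{k\geq M_1}B_k^{\tau+2}\cup\bigcup_{i\geq M_2}\tilde B_i^\tau.
\end{equation}
Choose $M$ such that $K_2\cap O_2\cap V_M$ has positive measure. Choose in this set a density point $x^*$ which lies on the boundary of none of the balls in these unions. Any of these balls which comes close to $x^*$ has a large index and a small radius. So if $J\ni x^*$ is a small enough rational ball, the indices $k,m$ found below are as large as needed, and the corresponding balls lie in $O_2$.

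Let $n$ be large and $M$-visible, with $x_n\in J$. If $k\neq n$ and $B_k^{\tau+2}$ meets $B_n^{\tau+1}$, then $k^{-4}<a_k^{\tau+2}+a_n^{\tau+1}$, and so $a_k^4\leq2a_n^{\tau+1}$. As $\sum a_k^{2d}<\infty$, the total volume of these balls is $O(a_n^{(\tau+1)\tau d/4})$. The balls $\tilde B_m^\tau$ with $b_m<a_n^{1+\theta}$ have total volume $O(a_n^{(1+\theta)(\tau-2)d})$. Both volumes, and that of $B_n^{\tau+2}$, are negligible compared with that of $B_n^{\tau+1}$. By \eqref{covers}, some $\tilde B_m^\tau$ with $b_m\geq a_n^{1+\theta}$ meets $B_n^{\tau+1}$. Then $|x_n-\tilde y_m|\leq2b_m^{\tau/2}$.

Likewise, the balls $B_k^{\tau+2}$ with $a_k<b_m^2$ have total volume $O(b_m^{2\tau d})$, which is less than that of $\tilde B_m^{\tau+3}$. So this last ball meets some $B_k^{\tau+2}$ with $a_k\geq b_m^2$. Then $|x_n-x_k|\leq4a_k^{\tau/4}\leq k^{-4}$. Visibility forces $k=n$, and therefore $|x_n-\tilde y_m|\leq2a_n^{\tau/4}\leq n^{-4}$.
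\end{proof}

The obstructions to conjugacy will come from triples of points. The \emph{shape} of a triple $(i,i',i'')$ of distinct indices is $(x_{i'}-x_i,x_{i''}-x_i)$.

\begin{lem}\label{triple}
Let $\mathcal S_n$ be a set of pairs of vectors of norm at most $g_n=n^{-1.1/d}$, depending measurably on $(y_m)$ alone, such that $n^3\leb(\mathcal S_n)\to\infty$ in probability. Fix a ball $J$ and an integer $M$. With probability tending to one, either $\leb(J\cap V_M)=0$, or there is a triple of $M$-visible indices in $(n/2,n]$ with points in $J$ and shape in $\mathcal S_n$.
\end{lem}

\begin{proof}
Condition on $(y_m)$ and on the $x_k$ with $k\leq n/2$. Let $W$ be the set of $x$ such that $\overline B(x,g_n)\subseteq J$ and $|x-x_k|>k^{-4}+g_n$ for $M\leq k\leq n/2$. Since $ng_n^d\to0$, we have $\leb(W)\geq\leb(J\cap V_M)-o(1)$, with a deterministic error term.

Let $Z$ count the triples in $(n/2,n]$ with $x_i\in W$ and shape in $\mathcal S_n$. Its conditional mean is of order $n^3\leb(W)\leb(\mathcal S_n)$. Disjoint triples are independent. Given one counted triple, the mean number of counted triples which share an index with it is bounded, because every new point must fall within $3g_n$ of $x_i$. The conditional variance of $Z$ is thus at most a constant times its mean. By Chebyshev's inequality, the probability that $Z=0$ and $\leb(J\cap V_M)>0$ tends to zero.

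It remains to check visibility against the indices $k>n/2$. The probability that $|x_i-x_k|\leq k^{-4}$ for some distinct $i\in(n/2,n]$ and $k>n/2$ is $O(n^{-2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

(1) By iteration, $\ell(u(\log u)^j)\sim\ell(u)$ for every $j\geq1$. Hence $\log b_{\sigma(n)}\sim\log a_n$. Moreover $\log|f(x)-y_{\sigma(n)}|=\log|x-x_n|+O(1)$, so $\delta'\circ f=\delta$.

(2) Put $N=n(\log n)^{1/10}$. After exchanging the two sequences if necessary, there is $\theta\in(0,1]$ such that
\begin{equation}\label{gap}
\ell'(N/2)>(1+\theta)\ell(2n)
\end{equation}
for all $n$ in an infinite set $\mathcal N$. Otherwise we would have $\ell'(u(\log u)^{1/20})\leq(1+o(1))\ell(u)$, and the same with $\ell$ and $\ell'$ exchanged. By monotonicity and iteration, the hypothesis of (1) would follow. Note that \eqref{gap} forces the partners of indices in $(n/2,n]$ to be at most $N$, for large $n\in\mathcal N$.

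A \emph{type} is a pair $(g,g')$, where $g$ is a power of $2$,
\[
n^{-1.4}\leq g^d\leq n^{-1.1}\qquad\text{and}\qquad(gg')^d=n^{-3}(\log n)^{-1/2}.
\]
The number of types is of order $\log n$. A shape $(v,v')$ is of this type if $g/2<|v|\leq g$ and $g'/2<|v'|\leq g'$. With $K=\log\log n$, call the type \emph{present} if there are distinct $m,m',m''\leq N$ such that $|y_{m'}-y_m|\leq Kg$ and $|y_{m''}-y_m|\leq Kg'$. This has probability at most
\[
\omega^2N^3K^{2d}(gg')^d=\omega^2K^{2d}(\log n)^{-1/5}.
\]
So at least half of the types are absent, with probability tending to one. In that case the set $\mathcal S_n$ of shapes of absent types has $n^3\leb(\mathcal S_n)$ of order $(\log n)^{1/2}$.

Apply Lemma~\ref{triple}. Almost surely, for each rational ball $J$ and each $M$ with $\leb(J\cap V_M)>0$, infinitely many $n\in\mathcal N$ admit an $M$-visible triple in $J$ of an absent type. Suppose that $f$ is a local conjugacy, and take $J$ and $M$ from Lemma~\ref{partner}. The three points of such a triple are at least $n^{-2}/2$ apart, so for large $n$ their partners are distinct. The partners are at most $N$ and $f$ is Lipschitz, so they make the type present. This is a contradiction.

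(3) By (2) we may assume that $\ell\sim\ell'$. It is enough to treat a fixed $\gamma\in(0,1]$. Put $\gamma_0=\gamma/(10d)$, $\theta=\gamma_0/20$ and $N=n^{1+4\theta}$. Then \eqref{gap} again holds on an infinite set $\mathcal N$. Otherwise $\ell(u^{1+3\theta})\leq(1+2\theta)\ell(u)$ for all large $u$, and iteration gives $\liminf\ell(u)/\log u=0$.

Let $\eta=n^{-\gamma_0}$ and define $g$ by $n^3g^{2d}\eta^{d-1}=n^\theta$, so that $n^{-1.5}\leq g^d\leq n^{-1.4}$. Let $\mathcal S_n$ consist of the pairs $(v,v')$ with $g/2\leq|v|\leq g$ and $|v'-qv|\leq\eta g$ for some $q\in[2,3]$. We attach to each pair the least such $q$. Then $n^3\leb(\mathcal S_n)$ is of order $n^\theta$, so Lemma~\ref{triple} applies.

Suppose that $f$ is a $C^{1+\gamma}$ local conjugacy. We have $g^{1+\gamma}+n^{-4}=O(\eta g)$. By Taylor's formula, for large $n\in\mathcal N$ the partners of a triple given by Lemma~\ref{triple} are distinct indices $m,m',m''\leq N$ such that
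\[
|y_{m'}-y_m|\leq Kg,\qquad|y_{m''}-y_m-q(y_{m'}-y_m)|\leq K\eta g.
\]
Now count the pairs formed by a triple of indices at most $n$ with shape in $\mathcal S_n$, and a triple $(m,m',m'')$ as above. Their mean number is
\[
O\bigl(n^\theta N^3K^{2d}g^{2d}\eta^d\bigr)=O\bigl(K^{2d}n^{14\theta-\gamma_0}\bigr),
\]
which tends to zero. So almost surely, for each rational $J$ and each $M$ with $\leb(J\cap V_M)>0$, infinitely many $n\in\mathcal N$ admit a visible triple and no such pair. This contradicts Lemma~\ref{partner}.\qed

\begin{rems}
The triples of absent types show that no bi-Lipschitz map satisfies $f(x_n)=y_{\sigma(n)}$ with $\sigma(n)\leq n(\log n)^{1/10}$ for all large $n$.

Lemma~\ref{partner} also applies when $d=1$, $a_n=1/n$, and $(y_m)$ lists the reduced fractions $p/q$ by increasing denominator, with $b_m=q^{-2}$. For $\theta=1/20$, distinct partners of indices at most $n$ are at least $n^{-1.05}$ apart. Lemma~\ref{triple} provides visible points at distance of order $n^{-1.1}$. So the family of random covering sets is nowhere bi-Lipschitz equivalent to the family of Jarník sets, although the dimensions agree.
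\end{rems}

\subsection{The Hölder exponent of a Lévy process}

After enlarging the probability space, we may write the times and norms of the jumps of $X$ in $(i,i+1)$ as $(i+x_n,e^{-\ell_X(\Gamma_n)})$. Here $(x_n)$ is a uniform sequence, the $\Gamma_n\sim n$ are Poisson arrival times, and both depend on the integer $i$. We call $n$ the \emph{rank} of the jump. For a time $t$ which is not a jump time, let
\[
\delta_X(t)=\limsup\frac{\log|t-s|}{\log\|\Delta X_s\|},
\]
where $s$ runs through the jump times in a bounded neighborhood of $t$. On $(i,i+1)$ this is the function $\delta$ above, with $\ell=\ell_X$ and $u_n=\Gamma_n$.

Almost surely, the gaps left by $x_1,\dots,x_n$ are $O((\log n)/n)$. Hence $\delta_X\geq\beta_X$ everywhere. By the Borel--Cantelli lemma, equality holds almost surely at any fixed time, and $\delta=\beta_X$ almost surely at any fixed point of $\T$.

Proposition~\ref{formula} below is essentially due to Jaffard~\cite{J99} and Balança~\cite{B}. We include a proof, since the following estimate is needed again in Section~\ref{secmod}. For $I=[s,t]$, let $J_X(I)$ be the largest norm of a jump in $(s,t]$.

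\begin{lem}\label{osclem}
Suppose that $\gamma>\beta'_X$, or that $X$ is strictly $\gamma$-stable. In the first case, if $\gamma<1$, subtract from $X$ its linear drift. There is a constant $c$ such that almost surely, for every $T$ and every sufficiently short interval $I\subseteq[0,T]$,
\[
J_X(I)\leq\osc_IX\leq c\,\lambda(|I|)\max\bigl(|I|^{1/\gamma},J_X(I)\bigr).
\]
\end{lem}

\begin{proof}
The first inequality is clear. For $r\leq1$, write $X$ as the sum of a drift $b_rt$, a martingale with jumps bounded by $r$ and variance $v_rt$, and the jumps larger than $r$. Then
\[
\overline\pi(r)+r^{-2}v_r+r^{-1}\|b_r\|=O(r^{-\gamma}).
\]
This follows from $\int_{\|x\|\leq1}\|x\|^\gamma\pi(\dd x)<\infty$ in the first case, and from scaling in the second.

Take $r=2^{-j/\gamma}$ and consider an interval $[i2^{-j},(i+2)2^{-j}]$. The drift contributes $O(r)$. The martingale has variance $O(r^2)$ there, so by the exponential martingale inequality its oscillation exceeds $cjr$ with probability at most $4^{-j}$, for a suitable $c$. The number of jumps larger than $r$ is Poisson with bounded mean, so it exceeds $cj$ with probability at most $4^{-j}$. We conclude by the Borel--Cantelli lemma, taking $2^{-j-1}<|I|\leq2^{-j}$.
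\end{proof}

\begin{prp}\label{formula}
With probability one, $h_X=0$ at the jump times and $h_X=1/\max(\delta_X,\beta'_X)$ at all other times.
\end{prp}

\begin{proof}
The first assertion is clear. Let $t$ be another time and let $\gamma>\max(\delta_X(t),\beta'_X)$ be rational. For small $r$, the jumps within $r$ of $t$ have norm at most $r^{1/\gamma}$. Lemma~\ref{osclem} gives $h_X(t)\geq1/\gamma$.

Conversely, if $h_X(t)>h>0$, then $\|\Delta X_s\|=O(|s-t|^h)$, and so $\beta_X\leq\delta_X(t)\leq1/h$.

It remains to show that $h_X\leq1/2$ everywhere when there is a Gaussian part. Let $h\in(1/2,1)$ and fix $k$ with $k(h-1/2)>1$. If $h_X(t)>h$ for some $t<T$, then for all large $n$ some $k$ consecutive increments of $X$ along the grid of mesh $1/n$ in $[0,T]$ have norm at most $n^{-h}$. Conditionally on the jump part, this has probability $O(n^{1-k(h-1/2)})$, which tends to zero.
\end{proof}

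\subsection{Proof of Theorem~\ref{main}}

Assume \eqref{cond}. Apply Theorems~\ref{match} and~\ref{general}(1), with $d=1$, to the jumps of $X$ and $Y$ in each interval $[i,i+1]$. The resulting maps fix the endpoints and have derivative one there. Together they form a $C^1$ diffeomorphism $f$ of $[0,\infty)$. It maps the jump times of $X$ onto those of $Y$, and $\delta_Y\circ f=\delta_X$ at all other noninteger times. At the integers both sides equal $\beta_X=\beta_Y$. Proposition~\ref{formula} gives (1).

Now let $f$ be a bi-Lipschitz bijection between open intervals with $h_Y\circ f=h_X$. It preserves null sets, and $h_X=1/\beta'_X$ and $h_Y=1/\beta'_Y$ almost everywhere. Hence $\beta'_X=\beta'_Y$. By Proposition~\ref{formula}, the restriction of $f$ to a suitable subinterval is a local conjugacy, with $\tau_0=2$, for the jumps of $X$ in some $(i,i+1)$ and those of $Y$ in some $(i',i'+1)$. There are countably many pairs $(i,i')$, so (2) and (3) follow from Theorem~\ref{general}.\qed

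\subsection{Proof of Theorem~\ref{model}}

By Fubini's theorem, there is a deterministic sequence $(z_n)$ such that the conclusion of Theorem~\ref{match}, with $d=1$ and $y_n=z_n$, holds for almost every $(x_n)$. The proof of Theorem~\ref{general}(1) uses only that conclusion. For regular $X$, apply it with $\ell'=\ell=\ell_X$ and $u'_n=n$, and glue the maps as above. This gives $h_X=H_X\circ f$.

Let $X$ be nonregular, and let $\mathcal E$ be the set of paths for which $h_X=H\circ f$ with $f$ a locally bi-Lipschitz homeomorphism. Any two paths in $\mathcal E$ have conjugate exponents. By Theorem~\ref{main}(2), $\mathcal E\times\mathcal E$ is contained in a null set, and hence so is $\mathcal E$.\qed

\subsection{Proof of Theorem~\ref{size}}

The integral defining $h_g(X)$ converges or diverges with $\int^\infty g(e^{-\ell_X(u)/h})\,\dd u$. So $\ell_X\sim\ell_Y$ implies $h_g(X)=h_g(Y)$.

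Suppose that $\ell_X\not\sim\ell_Y$. By regularity, and after exchanging $X$ and $Y$ if necessary, there are $\theta>0$ and large numbers $v_i$ such that
\[
\ell_Y(v_i/\log v_i)\geq(1+\theta)^2\ell_X(v_i)\qquad\text{and}\qquad\sum_i1/\log v_i<\infty.
\]
Put $h=\theta/(4(1+\theta)^2)$ and $h'=(1+\theta)h$. Let $g=\sum_ig_i$, where $g_i(r)=v_i^{-1}\min(1,re^{\ell_X(v_i)/h})$. This is a bounded concave gauge function.

Each $g_i$ contributes at least $1/2$ to $\int_1^\infty g(e^{-\ell_X(u)/h})\,\dd u$, so $h_g(X)\leq h$. On the other hand, for $u\geq v_i/\log v_i$,
\[
\ell_X(v_i)/h-\ell_Y(u)/h'\leq-4\ell_Y(u)\leq-2\log u.
\]
Thus $g_i$ contributes at most $1/\log v_i+1/v_i$ to $\int_1^\infty g(e^{-\ell_Y(u)/h'})\,\dd u$. This integral converges, and $h_g(Y)\geq h'>h$.\qed

\section{Moduli of continuity}\label{secmod}

We prove Theorem~\ref{oscthm}. Build $f$ by applying Theorem~\ref{match} to the ranked jumps of $X$ and $Y$ in each unit interval, and gluing. Fix $T$. Let $I=[s,t]\subseteq[0,T]$ be short, put $L=\lambda(|I|)$, and let $n$ be the least rank of a jump of $X$ in $(s,t]$. Define $n'$ in the same way for $Y$ and $f(I)$. The constants $c$ below may depend on $T$ and on the sample paths.

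By stability, the jump of rank $n$ has norm comparable to $n^{-1/\alpha}$. The bound on the gaps of a uniform sequence gives $n\leq L^2/|I|$. Lemma~\ref{osclem} then yields
\[
\frac1{cn}\leq(\osc_IX)^\alpha\leq\frac{cL^4}n.
\]
Since $|f(I)|$ is comparable to $|I|$, the same bounds hold for $(\osc_{f(I)}Y)^{\alpha'}$ with $n'$ in place of $n$. The map $f$ matches the jumps in the two intervals, and $\log n,\log n'\leq2L$. Theorem~\ref{match} therefore gives $n'\leq cL^\kappa n$ and $n\leq cL^\kappa n'$. The result follows with $\kappa'=\kappa+5$.\qed

\section{Lacunary wavelet series}\label{seclac}

\subsection{Presentation of the model}

We use the model of~\cite[Section~5]{D}, which extends that of~\cite{J00}. Take a periodized orthogonal basis of wavelets $\Psi^i_Q$ in the Schwartz class, normalized in $L^\infty$. They are indexed by $1\leq i<2^d$ and by the dyadic cubes $Q$ of $\T^d$. Fix $\underline h>0$ and integers $0\leq m_{i,j}\leq2^{dj}$ with infinite sum. For each pair $(i,j)$, draw $m_{i,j}$ independent uniform points. Call $(i,Q)$ \emph{active} if $Q$ has generation $j(Q)=j$ and contains one of them. The series is
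\[
R=\sum_{(i,Q)\text{ active}}2^{-\underline hj(Q)}\Psi^i_Q.
\]
Listed by generation, the points form a uniform sequence $(x_n)$. Let $j_n$ be the generation of $x_n$, and put $\ell_R(u)=j_{\lceil u\rceil}\log2$.

\subsection{Statement of the results}

\begin{thm}\label{lac}
Assume that $\ell_R(u\log u)\sim\ell_R(u)$.
\begin{enumerate}
\item Let $R'$ be an independent series of this kind, with parameter $\underline h'$ and with $\ell_{R'}\sim\ell_R$. With probability one, there is a $C^1$ diffeomorphism $f$ of $\T^d$ such that $(h_{R'}\circ f)/\underline h'=h_R/\underline h$.
\item Let $d=1$, and let $X$ be an independent Lévy process with no Gaussian part and with $\ell_X\sim\ell_R$. With probability one, there is a $C^1$ diffeomorphism $f$ of $[0,1]$ such that
\[
h_R(f(t))=\underline h\max(1,h_X(t))
\]
for every $t\in(0,1)$ which is not a jump time of $X$.
\end{enumerate}
\end{thm}

\begin{rems}
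In the model of~\cite{J00}, $m_{i,j}=\lfloor2^{\eta j}\rfloor$ and $\ell_R(u)\sim\eta^{-1}\log u$. In dimension one, the second assertion then applies to every $\eta$-stable process. We do not claim a converse to Theorem~\ref{lac}. The exponent $h_R$ does not record large values of $\delta$, and Lemma~\ref{partner} relies on them.
\end{rems}

\subsection{Proof of Theorem~\ref{lac}}

Let $x_Q$ be the lower corner of $Q$, and let $h>\underline h$. By the wavelet criterion for pointwise regularity, as applied in~\cite[Section~5.3]{D}, we have $h_R(x)\leq h$ if $|x-x_Q|<2^{-\underline hj(Q)/h}$ for infinitely many active pairs, and $h_R(x)\geq h$ otherwise. A point of $Q$ is within $\sqrt d\,2^{-j(Q)}$ of $x_Q$, which is negligible compared with these radii. Therefore
\[
h_R=\underline h\max(1,1/\delta),
\]
where $\delta$ is defined from $(x_n)$ with $\ell=\ell_R$ and $u_n=n$. Since $n\leq2^{d(j_n+1)}$, the function $\ell_R$ grows at least logarithmically. The first assertion now follows from Theorem~\ref{general}(1). So does the second, because Proposition~\ref{formula} gives $h_X=1/\delta_X$ away from the jump times.\qed

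\begin{thebibliography}{99}

\bibitem{B} P.~Balança, \emph{Fine regularity of Lévy processes and linear (multi)fractional stable motion}, Electron. J. Probab. \textbf{19} (2014), no.~101.

\bibitem{BaS} J.~T. Baldwin and S.~Shelah, \emph{Randomness and semigenericity}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1359--1376.

\bibitem{BPS} L.~Barreira, Ya.~Pesin and J.~Schmeling, \emph{On a general concept of multifractality: multifractal spectra for dimensions, entropies, and Lyapunov exponents. Multifractal rigidity}, Chaos \textbf{7} (1997), 27--38.

\bibitem{BS} R.~Basu and A.~Sly, \emph{Lipschitz embeddings of random sequences}, Probab. Theory Related Fields \textbf{159} (2014), 721--775.

\bibitem{BBTZ} I.~Benjamini, M.~Braverman, E.~Tzalik and G.~Zakharov, \emph{Matching random point sets with minimum distortion}, arXiv:2611.06845.

\bibitem{CP} D.~Cooper and T.~Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. \textbf{28} (1988), 203--221.

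\bibitem{D} A.~Durand, \emph{Singularity sets of Lévy processes}, Probab. Theory Related Fields \textbf{143} (2009), 517--544.

\bibitem{EJV} C.~Esser, S.~Jaffard and B.~Vedel, \emph{Gaussian processes with random pointwise regularity}, arXiv:2611.16465.

\bibitem{F} K.~J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. \textbf{49} (1994), 267--280.

\bibitem{FM} K.~J. Falconer and D.~T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika \textbf{39} (1992), 223--233.

\bibitem{J99} S.~Jaffard, \emph{The multifractal nature of Lévy processes}, Probab. Theory Related Fields \textbf{114} (1999), 207--227.

\bibitem{J00} S.~Jaffard, \emph{On lacunary wavelet series}, Ann. Appl. Probab. \textbf{10} (2000), 313--329.

\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{MS} L.~Ménard and A.~Singh, \emph{Percolation by cumulative merging and phase transition for the contact process on random graphs}, Ann. Sci. Éc. Norm. Supér. \textbf{49} (2016), 1189--1238.

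\bibitem{P} R.~Peled, \emph{On rough isometries of Poisson processes on the line}, Ann. Appl. Probab. \textbf{20} (2010), 462--494.

\bibitem{S} K.~Sato, \emph{Lévy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{SS} S.~Shelah and J.~Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. \textbf{1} (1988), 97--115.

\end{thebibliography}

\end{document}
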